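\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Quad}{Quad}
\DeclareMathOperator{\RM}{RM}

\begin{document}

\begin{center}
{\Large\bf Triply-Even Codes with Dual Distance Beyond the Square Root of the Length}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{\baselineskip}
\noindent{\bf ABSTRACT}
We show that for infinitely many $n$ there is a binary linear code of length $n$
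whose weights are all divisible by $8$ and whose dual has minimum distance at
least $n^{4/7}/(\log_2 n)^4$. Reed--Muller codes reach only the order $n^{1/3}$.
The result carries over to all finite fields of characteristic $2$, and it yields
pure quantum codes of distance $n^{4/7-o(1)}$ with a transversal $T$-gate.

\section{Introduction}

The theory of extremal codes asks how large a distance is compatible with
divisibility of the weights. For the divisor $4$ the order of magnitude is known:
there are doubly-even self-dual binary codes whose distance is linear in the length
\cite{MST}. Quebbemann \cite{Que} extended the notion of a doubly-even code to
$\F_{2^f}$, and Nebe, Quebbemann, Rains and Sloane \cite{NQRS} found the
invariance group of the complete weight enumerators and used it to determine the best distances over
$\F_4$ through length $24$. What connects that theory with the binary one is that a
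self-complementary basis turns a doubly-even code over $\F_{2^f}$ into a
doubly-even binary code without introducing any relation among the coordinates.

The subject of this paper is the next divisor, $8$. Such \emph{triply-even} codes
govern framed vertex operator algebras \cite{LY}, \cite{BM} and transversal
$T$-gates on quantum codes \cite{BH}. They are self-orthogonal but never
self-dual, and the counterpart of the distance of a self-dual code is the
dual distance $d(C^\perp)$, which bounds the distance of $C$ from below as well.
The methods available for doubly-even codes fail here. The codes are cut out by
a cubic form, so the counting arguments of orthogonal geometry do not apply, and
expansion in a basis does not in general preserve the condition.

The best order of growth for $d(C^\perp)$ that I know of in the literature is
$n^{1/3}$, attained by the Reed--Muller codes used in \cite{HH}. Algebraic curves
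give codes over large fields that satisfy cubic identities and have linear dual
distance \cite{WHY}, \cite{GG}, \cite{Ngu}. However, concatenation with a fixed
redundant inner code, the usual way down to $\F_2$, produces dual words of bounded
weight. The difficulty is caused by linearity, since there are
$\Omega(n)$-wise independent distributions on $\F_2^{\,n}$ supported on weights divisible by
$8$ \cite{BHLV}.

We prove (Theorem \ref{main}) that $d(C^\perp)$ can be as large as
$n^{4/7-o(1)}$. We start from a code on a curve over $\F_{2^m}$ and write its
symbols, without redundancy, on the nodes of a family of trees. The weight
of the resulting binary word, divided by $4$, is a cubic function. It does not
vanish, but it is a sum of few products of a linear and a quadratic form, because
among three Frobenius twists two are always within $m/3$ of each other. A second
code, placed at the roots of the trees, cancels all these products at once.
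The last section gives the application to quantum codes.

Several ingredients are borrowed. The cubic function attached to a doubly-even
code is classical (see \cite{Ward}). Sorting products by Frobenius twists is
the idea behind Randriambololona's binary codes with good squares \cite{Ran},
and we also use his theorem. The replacement of one coordinate by a block of odd
length resembles the doubling construction of Bravyi and Cross \cite{BC}.

The natural goal, a linear dual distance, is not reached here. The proof is
probabilistic, and the rate of the codes tends to zero.

\section{Triply-even codes}

All codes are linear. For $x,y\in\F_2^{\,n}$ we write $x*y$ for the coordinatewise
product and $x\cdot y$ for the inner product, and $\1$ is the all-ones vector.
The dual of an $\F_2$-space $V$ is denoted by $V^*$. A \emph{quadratic form} on $V$ is a
function $V\to\F_2$ of degree at most $2$ that vanishes at $0$; thus linear forms
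are included. These functions form a space $\Quad(V)$, which is spanned by the products of
two linear forms.

\begin{defn}
A code $C\le\F_2^{\,n}$ is \emph{triply-even} if $\wt(c)\equiv0\pmod 8$ for all $c\in C$.
\end{defn}

\begin{exmp}
By the theorem of Ax and McEliece the Reed--Muller code $\RM(r,3r+1)$, $r\ge1$, is
triply-even. Its length is $2^{3r+1}$ and its dual distance is $2^{r+1}$
\cite[Chapters 13, 15]{MS}.
\end{exmp}

For a function $g:V\to\F_2$ put
$$\partial^3g(x,y,z):=\sum_{\alpha,\beta,\gamma\in\F_2}g(\alpha x+\beta y+\gamma z).$$
Then $g$ has degree at most $3$ if and only if $\partial^3g$ is trilinear, and
degree at most $2$ if and only if $\partial^3g=0$. Two applications of
$\wt(x+y)=\wt(x)+\wt(y)-2\wt(x*y)$ give the following well-known fact.

\begin{rem}\label{cubic}
On a doubly-even code the function $g(x)=\wt(x)/4\bmod2$ has degree at most $3$,
and $\partial^3g(x,y,z)=\wt(x*y*z)\bmod 2$. In a triply-even code
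$\wt(x*y)$ is divisible by $4$ and $\wt(x*y*z)$ is even.
\end{rem}

\begin{rem}\label{fields}
The $2$-adic description of doubly-even codes in \cite[Section 2]{NQRS} extends
as follows. Call a code over $\F_{2^f}$ triply-even if each of its words $c$ satisfies
$\sum_i\hat c_i^{\,4}\equiv0\pmod8$, where the $\hat c_i$ are arbitrary lifts to the
unramified extension of the $2$-adic integers with residue field $\F_{2^f}$.
If $C$ is a triply-even binary code, then $\F_{2^f}\otimes C$ is triply-even.
To see this, lift a word as a linear combination of $0,1$-vectors from $C$ and expand the
fourth powers. The multinomial coefficients of the terms involving two, three and four
of these vectors are divisible by $2$, $4$ and $8$, and Remark \ref{cubic} supplies the remaining factors.
The dual distance is unchanged, so it is enough to treat binary codes.
\end{rem}

\section{Binary images and Frobenius twists}

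This section describes the maps that take the place of a self-complementary basis.
Let $m$ be a positive multiple of $24$, and put
$$Q:=2^m,\qquad \F:=\F_Q,\qquad J:=m/3 .$$
Let $\tau:\F\to\F_2$ be the trace. For $\lambda=(\lambda_0,\dots,\lambda_J)\in\F^{J+1}$
consider the quadratic form
$$q_\lambda(a):=\sum_{j=0}^J\tau\bigl(\lambda_j\,a^{2^{j+1}+2}\bigr)$$
on the $\F_2$-space $\F$. The term with $j=0$ is linear, and the associated alternating form is
$$B_\lambda(a,b)=\sum_{j=1}^J\tau\bigl(\lambda_j(a^{2^{j+1}}b^2+a^2b^{2^{j+1}})\bigr).$$

\begin{defn}
We call $\lambda$ \emph{admissible} if $B_\lambda$ is non-degenerate and $q_\lambda$ has Arf invariant $0$.
\end{defn}

Let $E\le\F_2^{\,m+1}$ be the even-weight code. The quadratic form $\wt/2\bmod2$ on
$E$ has the inner product as its alternating form, and this is non-degenerate because $m+1$ is odd.
Its Gauss sum is $\mathrm{Re}\,(1+\sqrt{-1})^{m+1}=2^{m/2}$, so its Arf invariant is $0$.
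For every admissible $\lambda$ we may therefore fix an $\F_2$-linear bijection
\begin{equation}\label{iota}
\iota_\lambda:\F\to E\qquad\text{with}\qquad \wt(\iota_\lambda a)\equiv2q_\lambda(a)\pmod4 .
\end{equation}

\begin{lem}\label{span}
The admissible $\lambda$ do not lie in an affine $\F_2$-hyperplane of $\F^{J+1}$.
\end{lem}

\begin{proof}
We make three observations.

(i) Suppose that $B_\lambda$ is non-degenerate. Changing $\lambda_0$ adds to
$q_\lambda$ an arbitrary linear form $B_\lambda(\,\cdot\,,z)$, and this changes the Arf
invariant by $q_\lambda(z)$. So the admissible values of $\lambda_0$ are the image, under an affine bijection, of a
level set of $q_\lambda$. Since $B_\lambda$ vanishes on no hyperplane, $q_\lambda$
takes both values on every affine hyperplane. Hence neither level set lies in an affine hyperplane.

(ii) For $a\ne0$ the image of $b\mapsto a^4b^2+a^2b^4$ is $a^6\ker\tau$, whose
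annihilator under the trace form is $\{0,a^{-6}\}$. So if $\lambda_2=\dots=\lambda_J=0$, then
$B_\lambda$ is non-degenerate exactly when $\lambda_1$ is not a cube. This holds for
$2(Q-1)/3>Q/2$ values of $\lambda_1$.

(iii) Fix $\lambda_2,\dots,\lambda_J$ arbitrarily. By the computation in (ii), a given $a\neq0$ lies in the
radical of $B_\lambda$ for at most two values of $\lambda_1$. A non-zero radical has even
dimension and so contains at least three non-zero vectors. Hence $B_\lambda$ is
degenerate for at most $2(Q-1)/3$ values of $\lambda_1$.

Now let the $\F_2$-linear form $\sum_j\ell_j(\lambda_j)$ be constant on the admissible
$\lambda$. By (i) we have $\ell_0=0$, and the form is constant on all $\lambda$ with $B_\lambda$
non-degenerate. Then (ii) gives $\ell_1=0$, and (iii) gives $\ell_2=\dots=\ell_J=0$.
\end{proof}

We fix an affine $\F_2$-basis $\Lambda$ of $\F^{J+1}$ consisting of admissible elements.
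As $|\Lambda|=m(J+1)+1\le m^2$, a uniformly random $\lambda\in\Lambda$ satisfies
\begin{equation}\label{bias}
\bigl|\Ex\,(-1)^{\ell(\lambda)}\bigr|\le1-2/m^2
\end{equation}
for every non-zero $\F_2$-linear form $\ell$ on $\F^{J+1}$.

For admissible $\lambda$ define two symmetric trilinear forms on $\F$ by
\begin{align*}
T_\lambda(a,b,c)&:=\wt(\iota_\lambda a*\iota_\lambda b*\iota_\lambda c)\bmod 2,\\
S_\lambda(a,b,c)&:=\sum_{j=1}^J\tau\bigl(\lambda_j\,\sigma_j(a,b,c)\bigr),
\end{align*}
where $\sigma_j(a,b,c)$ is the sum of $a^{2^{j+1}}bc+a^2b^{2^j}c^{2^j}$ over the three
cyclic permutations of $a,b,c$.

\begin{lem}\label{gap}
There is an $\F_2$-linear map $\mu_\lambda:\F\to\F^{J+1}$ such that the cubic function
$g_\lambda(a):=q_{\mu_\lambda(a)}(a)$ satisfies $\partial^3g_\lambda=T_\lambda+S_\lambda$.
\end{lem}

\begin{proof}
By (\ref{iota}) we have $T_\lambda(a,a,c)=\iota_\lambda a\cdot\iota_\lambda c=B_\lambda(a,c)$.
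Since $\sigma_j(a,a,c)=c^{2^{j+1}}a^2+c^2a^{2^{j+1}}$, we also have
$S_\lambda(a,a,c)=B_\lambda(a,c)$. So $T_\lambda+S_\lambda$ is alternating, and
it equals $\partial^3g$ for a sum $g$ of products of three linear forms.

Write each linear form as $\tau(\beta a)$ and expand. This expresses $g$ as a sum
of terms $\tau(\gamma a^{2^r+2^s+2^t})$ with $r,s,t\in\Z/m\Z$. The terms in which two
of $r,s,t$ coincide have degree at most $2$ and may be dropped. In any other term, $r,s,t$
cut the cycle $\Z/m\Z$ into three arcs, one of which has length $j$ with $1\le j\le J$.
After a power of the Frobenius automorphism is applied inside the trace, the term reads
$\tau(\gamma'a^{2^l}\cdot a^{2^{j+1}+2})$. Let the $j$-th component of
$\mu_\lambda(a)$ be the sum of the factors $\gamma'a^{2^l}$ that occur with this $j$.
\end{proof}

\section{Codes on trees}

We come to the main result.

\begin{thm}\label{main}
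For infinitely many $n$ there is a triply-even code $C\le\F_2^{\,n}$ with
$$d(C^\perp)\ \ge\ \frac{n^{4/7}}{(\log_2n)^4}\qquad\text{and}\qquad\dim C\ge n^{6/7}.$$
\end{thm}

By Remark \ref{fields} the same statement then holds over every $\F_{2^f}$.
We first define a linear encoding map that depends on some random data.
Proposition \ref{crit} shows that three conditions on these data give the desired code, and
Proposition \ref{prob} shows that the conditions can be met.

\medskip\noindent{\bf The code at the roots.}
Randriambololona \cite{Ran} proved that there are binary codes of unbounded length whose rate is
bounded away from $0$ and for which the span of the products $u*u'$ of
codewords has relative distance bounded away from $0$. Double the length of such a code by
appending zero coordinates. We obtain a constant $\rho>0$ and, for infinitely many $K$, a code
$U\le\F_2^{\,K}$ with
\begin{equation}\label{U}
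\dim U\ge\rho K,\qquad d(U_2)\ge\rho K,\qquad\text{where }U_2:=\langle\1,\ u*u'\mid u,u'\in U\rangle .
\end{equation}
Note that $U\le U_2$. From now on $K$ is one of these lengths and is assumed to be sufficiently large.

Let $m$ be the largest multiple of $24$ with $m^32^m\le K$, so that
$$m^3Q\le K\le2^{25}m^3Q .$$
Put
$$N:=Q^{7/6},\qquad\Delta:=Q^{2/3},\qquad D:=\tfrac12Q^{1/2},\qquad\kappa:=mQ^{1/2},\qquad W:=\F_2^{\,\kappa}.$$

\medskip\noindent{\bf The curve.}
Let $X$ be the quotient of the Hermitian curve $y^{\sqrt Q}+y=x^{\sqrt Q+1}$ over $\F$ by
a group of $Q^{1/3}$ translations $y\mapsto y+\beta$, $\beta\in\F_{\sqrt Q}$. It is an
elementary abelian cover of the $x$-line of degree $Q^{1/6}$. It has one point $\infty$ at infinity and $N$ other
rational points, and its genus is $(Q^{1/6}-1)\sqrt Q/2<\Delta/2$
\cite[Proposition 6.4.1]{Sti}. We use the Riemann--Roch spaces
$$A:=L(2\Delta\,\infty),\qquad\cL:=L(6Q\,\infty)^{J+1},$$
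regarded as $\F_2$-spaces. By the Riemann--Roch theorem the functions in $A$ take
arbitrary values at any $\Delta$ rational points other than $\infty$.
Since $(2^{J+1}+2)\cdot2\Delta\le6Q$, for $a,b,c\in A$ the vectors
$$\Phi(a):=\bigl(a^{2^{j+1}+2}\bigr)_{0\le j\le J},\qquad
\sigma(a,b,c):=\bigl(0,\sigma_1(a,b,c),\dots,\sigma_J(a,b,c)\bigr)$$
belong to $\cL$. For a rational point $P\ne\infty$ and $\lambda\in\F^{J+1}$ define
$y_{P,\lambda}\in\cL^*$ by $y_{P,\lambda}(f):=\sum_j\tau(\lambda_jf_j(P))$. This is additive in $\lambda$, and
\begin{equation}\label{eval}
y_{P,\lambda}(\Phi(a))=q_\lambda(a(P)),\qquad
y_{P,\lambda}(\sigma(a,b,c))=S_\lambda(a(P),b(P),c(P)).
\end{equation}
Finally let
$$H:=\Quad(W)\oplus\cL^*,\qquad s:=\dim H\le m^2Q+6Qm(J+1)\le4K/m .$$
An element $\eta=(\eta',\eta'')\in H$ defines the quadratic form
$$\eta[w,a]:=\eta'(w)+\eta''(\Phi(a))$$
on $W\oplus A$. The parameters have been chosen so that $s$ is small compared with $\dim U$.

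\medskip\noindent{\bf The trees.}
Let $M=(m+1)^h$ be the largest power of $m+1$ with $8KM\le mN$. Then
\begin{equation}\label{M}
2^{-29}Q^{1/6}/m^3\le N/(16K)\le M\le Q,\qquad h\le m .
\end{equation}
Take $8K$ complete rooted $(m+1)$-ary trees of height $h$, indexed by the pairs $(i,r)$ with
$1\le i\le K$ and $1\le r\le8$. The eight trees with first index $i$ form the $i$-th \emph{group}.
The $n:=8KM$ leaves will be the coordinates of our code. There are $8K(M-1)/m\le N$
inner nodes, roots included, and we identify them with distinct rational points $P\neq\infty$ of $X$. Put
$$d:=\min\{DM,\lfloor\Delta/m\rfloor\}.$$

\medskip\noindent{\bf The encoding.}
Choose the following data at random.
\begin{itemize}
\item A uniformly random linear map $p=(p_1,\dots,p_K):W\to U_2^\perp$.
\item Given $p$, and independently for each $i$, linear forms $l_{i1},\dots,l_{i8}\in W^*$,
uniformly random subject to $l_{i1}+\dots+l_{i8}=p_i$.
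\item For each inner node $P$, independently of everything else, a uniformly random $\lambda_P\in\Lambda$.
\end{itemize}
We abbreviate $\iota_{\lambda_P}$, $q_{\lambda_P}$, $T_{\lambda_P}$, and so on, to $\iota_P$, $q_P$, $T_P$.

Given $(u,w,a)\in U\oplus W\oplus A$, label the nodes by elements of $\F_2$, working
from the roots downwards. The root $(i,r)$ receives $u_i+l_{ir}(w)$. If an inner node $P$ has the label $v_P$,
then its $m+1$ children receive the entries of
$$v_P\1+\iota_P(a(P)).$$
The labels of the leaves form a word $c(u,w,a)\in\F_2^{\,n}$, which depends linearly on $(u,w,a)$.

To express its weight we put
$$Y_i=(Y_i',Y_i''):=\Bigl(\ \sum_{r<r'}l_{ir}l_{ir'}\ ,\ \sum_{P\text{ in group }i}y_{P,\lambda_P}\Bigr)\in H .$$
For $z\in U_2$ the weight of $z*p(w)$ is even, so $Z_z(w):=\wt(z*p(w))/2\bmod2$ is a
quadratic form on $W$. For $u,u'\in U$ we have $Z_{u+u'}=Z_u+Z_{u'}$, because
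$\wt(u*u'*p(w))$ is even. Hence
$$\Theta:U\to H,\qquad\Theta(u):=(Z_u,0)+\sum_iu_iY_i$$
is a linear map.

\begin{lem}\label{weight}
Let $t_i(w)$ be the weight of $(l_{i1}(w),\dots,l_{i8}(w))$, let $\nu_P(w,a)$ be the label of
$P$ when $u=0$, and put $f_1(w):=\sum_it_i(w)$ and $f_2(a):=\sum_P\wt(\iota_P(a(P)))$. Then
$$\wt c(u,w,a)\equiv f_1(w)+f_2(a)+4\sum_P\nu_P(w,a)\,q_P(a(P))+4\,\Theta(u)[w,a]\pmod 8 .$$
Moreover $f_1(w)\equiv2\bigl(Z_\1+\sum_iY'_i\bigr)(w)$ and $f_2(a)\equiv2\sum_iY_i''(\Phi(a))$ modulo $4$.
\end{lem}

\begin{proof}
Regard bits as the integers $0$ and $1$. We have $t_i\equiv p_i+2\binom{t_i}2\equiv p_i+2Y'_i\pmod4$,
which gives the congruence for $f_1$. That for $f_2$ follows from (\ref{iota}) and (\ref{eval}).

The labels of the eight roots in group $i$ have weight $t_i$ if $u_i=0$ and $8-t_i$ if $u_i=1$.
So the labels of all the roots have weight congruent modulo $8$ to
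$$f_1(w)-2\sum_iu_it_i(w)\equiv f_1(w)+4\Bigl(Z_u+\sum_iu_iY'_i\Bigr)(w).$$
Now replace the inner nodes by their children, one at a time. For $e=\iota_P(a(P))$ we have, since $8\mid m$,
$$\wt(v_P\1+e)=\wt(e)+v_P\bigl(m+1-2\wt(e)\bigr)\equiv v_P+\wt(e)+4v_P\,q_P(a(P))\pmod8 .$$
So replacing $P$ adds $\wt(e)+4v_Pq_P(a(P))$ to the weight. If $P$ is in group $i$ then
$v_P=u_i+\nu_P(w,a)$. By (\ref{eval}) the terms containing $u$ add up to $4\sum_iu_iY''_i(\Phi(a))$.
\end{proof}

\begin{prop}\label{crit}
Suppose that the data satisfy the following conditions.
\begin{itemize}
\item[a)] $\sum_iY_i=(Z_\1,0)$.
\item[b)] If $\xi\in H^*$ and $b\in\F_2^{\,K}$ are such that $\wt(b)\le d$ and $\xi(\Theta(u))=b\cdot u$ for all $u\in U$, then $\xi=0$.
\item[c)] Any $D$ of the $8K$ linear forms $l_{ir}$ are linearly independent.
\end{itemize}
Then there is a triply-even code $C\le\F_2^{\,n}$ with $d(C^\perp)>d$ and $\dim C\ge\rho K-s$.
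\end{prop}

\begin{proof}
Let $\mathcal D$ be the space of functions on $W\oplus A$ of the form
$$(w,a)\mapsto\mu(w,a)[w,a],\qquad\mu:W\oplus A\to H\text{ linear}.$$
It contains the product of any linear form with any $\eta[w,a]$, $\eta\in H$.
By a) and Lemma \ref{weight}, $f_1$ and $f_2$ are divisible by $4$. We claim that
$$G(w,a):=f_1(w)/4+f_2(a)/4+\sum_P\nu_P(w,a)\,q_P(a(P))\ \bmod 2$$
lies in $\mathcal D$.

The last sum lies in $\mathcal D$ by (\ref{eval}), since $\nu_P$ is linear.
The function $f_1$ is the weight of a word that depends linearly on $w$, so $f_1/4\bmod2$ has degree at
most $3$ by Remark \ref{cubic}. It has no constant term, and every monomial of degree $1$, $2$ or $3$ is the product of a
linear form and an element of $\Quad(W)$. So $f_1/4\in\mathcal D$.

Remark \ref{cubic} applies to $f_2$ in the same way and gives
$$\partial^3(f_2/4)(a,b,c)=\sum_PT_P(a(P),b(P),c(P)).$$
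By (\ref{eval}) and a),
$$\sum_PS_P(a(P),b(P),c(P))=\sum_iY''_i(\sigma(a,b,c))=0 .$$
Lemma \ref{gap} now shows that $f_2/4$ differs from
$$\sum_Pg_P(a(P))=\sum_Py_{P,\,\mu_P(a(P))}(\Phi(a))$$
by a quadratic form on $A$. The displayed function lies in $\mathcal D$, because $y_{P,\,\mu_P(a(P))}$
depends linearly on $a$. The component $a\mapsto a^4$ of $\Phi$ is additive and injective, so every linear form on $A$ can be written as
$\eta''\circ\Phi$ with $\eta''\in\cL^*$. Hence $\Quad(A)\subset\mathcal D$, and the claim follows.

Write $G(w,a)=\mu(w,a)[w,a]$ with $\mu$ linear, and define
$$C:=\{\,c(u,w,a)\mid\Theta(u)=\mu(w,a)\,\}.$$
This is a linear code, and by Lemma \ref{weight} its weights are congruent to $4G+4G\equiv0$ modulo $8$.
The words $c(u,0,0)$ with $u\in\ker\Theta$ show that $\dim C\ge\rho K-s$.

Let $z\in C^\perp$ have weight at most $d$. We must show that $z=0$. For any node let
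$\bar z$ denote the sum of the entries of $z$ on the leaves at or below it. Let
$x_{ir}$ be the value of $\bar z$ at the root $(i,r)$, and let $z_P\in\F_2^{\,m+1}$ list the values of $\bar z$ at the children of $P$.
Then
\begin{equation}\label{pair}
z\cdot c(u,w,a)=\sum_{i,r}x_{ir}\bigl(u_i+l_{ir}(w)\bigr)+\sum_Pz_P\cdot\iota_P(a(P)).
\end{equation}
This linear form vanishes on the kernel of $(u,w,a)\mapsto\Theta(u)+\mu(w,a)$, so it equals
$\xi(\Theta(u)+\mu(w,a))$ for some $\xi\in H^*$. Setting $w=a=0$ gives $\xi(\Theta(u))=b\cdot u$ with
$b_i=\sum_rx_{ir}$, and $\wt(b)\le d$. By b) we have $\xi=0$. Thus (\ref{pair}) vanishes on all of $U\oplus W\oplus A$.

Each leaf lies below $h$ inner nodes, so $z_P\ne0$ for at most $hd\le\Delta$ points $P$.
The values of $a\in A$ at these points are arbitrary and $\iota_P$ maps onto $E$. Hence
$z_P\in E^\perp=\{0,\1\}$ for all $P$. As $m+1$ is odd, $\bar z$ has the same value at $P$ as at
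each child of $P$. So $z$ is constant on the leaves of each tree, and $\wt(z)=M\wt(x)$.
It follows that $\wt(x)\le d/M\le D$. But $\sum x_{ir}l_{ir}=0$ by (\ref{pair}), so c) gives $x=0$, and therefore $z=0$.
\end{proof}

Condition a) has exponentially small probability, so the other two have to be checked conditionally on it.
For this we need to know that the $Y_i$ are well spread. Once $p$ is fixed they are independent.

\begin{lem}\label{spread}
Fix $p$, and let $0\ne\xi\in H^*$. Then $|\Ex\,(-1)^{\xi(Y_i)}|\le1/2$ for all but at most $K/m$ indices $i$.
Consequently, for every set $I$ of at least $K/2$ indices and every $\eta\in H$,
\begin{equation}\label{unif}
\tfrac12\,2^{-s}\le\Pr\Bigl(\sum_{i\in I}Y_i=\eta\Bigr)\le\tfrac32\,2^{-s}.
\end{equation}
\end{lem}

\begin{proof}
Write $\xi=(\xi',f)$ with $\xi'\in\Quad(W)^*$ and $f\in\cL$. Since $Y'_i$ and $Y_i''$ are
independent, it suffices to bound the bias of one of $\xi'(Y_i')$ and $Y_i''(f)$.

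Suppose that $\xi'\ne0$. The forms $l_{i1},\dots,l_{i7}$ are independent and uniform, and as functions on $W$
$$Y'_i=\sum_{r<r'\le7}l_{ir}l_{ir'}+(p_i+1)\sum_{r\le7}l_{ir}.$$
So $\xi'(Y_i')$ is a polynomial of degree at most $2$ on $(W^*)^7$. It is not constant: the bilinear form
$\xi'(l_{i1}l_{i2})$ is non-zero, because such products span $\Quad(W)$.
By the minimum weight of the second-order Reed--Muller code it takes each value with probability at least $1/4$. This
proves the bound for every $i$.

Suppose that $f\ne0$. A non-zero component of $f$ has at most $6Q$ zeros. At any other node $P$ the form
$\lambda\mapsto y_{P,\lambda}(f)$ is non-zero, and (\ref{bias}) applies. A group has $8(M-1)/m$ inner nodes.
By (\ref{M}), the number of groups in which more than half of the inner nodes are zeros is at most $6Qm/(4(M-1))\le K/m$.
In every other group the bias is at most $(1-2/m^2)^{4(M-1)/m}\le1/2$.

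By Fourier inversion on $H$, the probability in (\ref{unif}) is $2^{-s}(1+\theta)$ with
$|\theta|\le2^{s}\,2^{-(K/2-K/m)}\le1/2$.
\end{proof}

\begin{prop}\label{prob}
There is a choice of the data that satisfies a), b) and c).
\end{prop}

\begin{proof}
By (\ref{unif}), condition a) has probability at least $2^{-s-1}$. We show that, conditionally on a), each of
b) and c) fails with probability tending to $0$ as $K\to\infty$.

Fix $p$, $\xi\ne0$ and $b$. The equations $\xi(\Theta(u))=b\cdot u$, $u\in U$, put the vector $(\xi(Y_i))_i$ into
a prescribed coset of $U^\perp$. Its entries on an information set of $U$ are then determined by its other entries.
By Lemma \ref{spread} this happens with probability at most $(3/4)^{\rho K-K/m}$. There are at most
$2^s(K+1)^d\le2^{s+K/m}$ pairs $(\xi,b)$. So the conditional probability that b) fails is at most
$$2^{2s+1+K/m}\,(3/4)^{\rho K-K/m},$$
which tends to $0$ because $s\le4K/m$ and $m\to\infty$.

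Now let $0\ne x\in\F_2^{\,8K}$ have weight at most $D$. The form $l_x:=\sum x_{ir}l_{ir}$ is uniformly distributed
on $W^*$. If $x$ is non-constant on some group, this holds even for fixed $p$. Otherwise $l_x=b\cdot p$ with
$0<\wt(b)\le D<\rho K$. Then $b\notin U_2$ by (\ref{U}), and $b\cdot p$ is uniform.
Thus $\Pr(l_x=0)=2^{-\kappa}$.

The event $l_x=0$ depends only on $p$ and on the data of at most $D\le K/2$ groups.
Given these, a) has probability at most $\frac32 2^{-s}$, by (\ref{unif}) applied to the remaining groups. So, conditionally on a),
the event $l_x=0$ has probability at most $3\cdot2^{-\kappa}$. The number of vectors $x$ is at most
$(8K+1)^D\le Q^{3D/2}=2^{3\kappa/4}$. Hence c) fails with conditional probability at most $3\cdot2^{-\kappa/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Propositions \ref{crit} and \ref{prob} give a triply-even code of length $n$, where $Q\le n\le mQ^{7/6}$, with dual distance
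greater than $d$. By (\ref{M}), and since $m\le\log_2n$,
$$d\ge2^{-30}\,\frac{Q^{2/3}}{m^3}\ge2^{-30}\,\frac{n^{4/7}}{m^{3+4/7}}\ge\frac{n^{4/7}}{(\log_2n)^4}$$
for large $K$. The dimension is at least $\rho K-4K/m\ge mQ\ge n^{6/7}$.
\end{proof}

\begin{rem}
The exponent results from balancing three constraints. Up to logarithmic factors, the roots allow $d\approx M\sqrt K$ with $n\approx MK$.
The curve allows $n\approx d\sqrt Q$. The quadratic forms that have to be cancelled require $K\approx d\,Q^{1/3}$.
Together these give $K\approx Q$, $d\approx Q^{2/3}$ and $n\approx Q^{7/6}$. I know of no reason why $4/7$ should be the true exponent.
\end{rem}

\section{Quantum codes}

Let $T$ be the diagonal matrix with entries $1$ and $\zeta_8=e^{2\pi i/8}$. Its square is the diagonal generator of the binary
Clifford--Weil group of \cite{NQRS}, but $T$ itself lies outside that group. A stabilizer code is
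\emph{pure to distance} $\delta$ if no non-scalar Pauli operator of weight less than $\delta$ commutes with its stabilizer.
This implies that its distance is at least $\delta$. It excludes stabilizers of small weight, such as those that
come from a fixed inner code.

\begin{cor}
For infinitely many $n$ there is a CSS code on at most $n$ qubits that encodes
$k=\lfloor\frac12n^{4/7}/(\log_2n)^4\rfloor$ qubits, is pure to distance $k$, and on which $T$
applied to every physical qubit acts as $T^{-1}$ on every logical qubit.
\end{cor}

\begin{proof}
We apply the puncturing construction of \cite{BH}, \cite{HH} to the code $C$ of Theorem \ref{main}.
Since $C\le C^\perp$, both codes have minimum weight at least $2k$. In particular $C$ projects onto its first $k$
coordinates. For $x\in\F_2^{\,k}$ let $|\bar x\rangle$ be the normalized sum of the vectors $|y\rangle$ with $(x,y)\in C$. These states
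span a CSS code on $n-k$ qubits. As $\wt(y)\equiv-\wt(x)\pmod8$, the operator $T^{\otimes(n-k)}$ multiplies
$|\bar x\rangle$ by $\zeta_8^{-\wt(x)}$.

A Pauli operator $X^\alpha Z^\beta$ commutes with the stabilizer exactly when
$\alpha$ and $\beta$ are obtained from words of $C$ and $C^\perp$, respectively, by deleting the first $k$ coordinates.
Each of $\alpha$ and $\beta$ is then zero or of weight at least $k$.
\end{proof}

\end{document}
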